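\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\lb{\llbracket}
\def\rb{\rrbracket}
\def\la{\langle}
\def\ra{\rangle}
\def\sO{\mathcal O}
\def\sA{\mathcal A}
\def\sB{\mathcal B}
\def\sC{\mathcal C}
\def\sE{\mathcal E}
\def\sF{\mathcal F}
\def\sJ{\mathcal J}
\def\sU{\mathcal U}
\def\sW{\mathcal W}
\def\sZ{\mathcal Z}
\def\FF{\mathsf F}
\def\vp{\varphi}
\def\val{\operatorname{val}}
\def\Tr{\operatorname{Tr}}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\bg{\mathbf g}
\def\bh{\mathbf h}
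\def\bE{\mathbf E}
\def\bP{\mathbf P}

\title{On $p$-integrality of instanton numbers in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In 1991 Candelas, de la Ossa, Green and Parkes \cite{COGP91} extracted the instanton numbers of the quintic threefold from the operator
\be\label{quintic}
L=\theta^4-5z(5\theta+1)(5\theta+2)(5\theta+3)(5\theta+4),\qquad \theta=z\frac d{dz}.
\ee
Soon afterwards Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV94} extended the recipe to curves of any genus. From the solutions of $Ly=0$ their recursion produces a series $F_g$ for each $g\ge2$. At every step it leaves a rational function $f_g(z)$ undetermined, the \emph{holomorphic ambiguity}. Gopakumar and Vafa \cite{GV98} predicted that the $F_g$ are built from integers $n_{g,d}$, the $n_{0,d}$ being the instanton numbers. Computations have reached genus 60 and integers keep appearing, see \cite{HKQ09}, \cite{AFKPS26}. Nothing in the recursion suggests that they should.

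When the $F_g$ are known to be Gromov--Witten potentials, as for the quintic \cite{CGL18}, integrality follows from the work of Ionel and Parker \cite{IP18} in symplectic topology. An explanation in terms of the differential equation has been found in genus zero. It rests on the $p$-adic Frobenius structure and is due to Stienstra \cite{Sti03}, to Kontsevich, Schwarz and Vologodsky \cite{KSV06}, \cite{Vol07} and, in an elementary form, to Beukers and Vlasenko \cite{BV23}. The authors of \cite{KSV06} expected that Frobenius should govern the higher genera as well, and Schwarz and Vologodsky \cite{SV08} restated the integrality of all $n_{g,d}$ as a conjecture about its action on the wave function of the B-model. As far as we know, no result of this kind has been proved for $g\ge2$.

In this paper we show that the Frobenius structure of $L$ does give integrality in every genus, and we find exactly which ambiguities achieve it. No mirror threefold is needed.

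Fix a subring $\Lambda\subset\Q$ containing $1/30$, for instance $\Z[1/N]$ or $\Z_{(p)}$. The letter $p$ always denotes a prime which is not invertible in $\Lambda$, so $p\ge7$. Let $D\in1+z\Lambda[z]$ and $\sO=\Lambda[z,1/D]$. We consider
\[
L=\theta^4+a_3\theta^3+a_2\theta^2+a_1\theta+a_0,\qquad a_i\in z\sO,
\]
with its standard basis of solutions $y_i\in\frac1{i!}\log^iz+z\Q\lb z\rb[\log z]$. We assume that $L$ is \emph{self-dual} over $\sO$, which means
\[
y_0\theta y_3-y_3\theta y_0=y_1\theta y_2-y_2\theta y_1\qquad\text{and}\qquad \exp\Big(-\frac12\int_0^za_3\frac{dz}z\Big)\in\sO^\times.
\]

\begin{definition}[Frobenius structure]\label{def-frob}
We say that $L$ has a Frobenius structure at $p$ if there are an operator $\sA=\sum_{i=0}^3A_i\theta^i$, with coefficients in the $p$-adic completion of $\sO$, and a constant $\alpha_3\in\Z_p$ such that
\[
\sA(y_i(z^p))=p^iy_i\quad(i=0,1,2),\qquad \sA(y_3(z^p))=p^3(y_3+\alpha_3y_0).
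\]
\end{definition}

This is the notion used in \cite{BVzeta}, with Frobenius constants $\alpha_1=\alpha_2=0$. The Calabi--Yau operators of \cite{AESZ10} are expected to have such a structure for almost all $p$, see \cite{COS21}, \cite{Vla24}.

Let $H=\sO[\theta]/\sO[\theta]L$ and let $\omega$ be the class of $1$. Every solution $y$ defines a horizontal functional on $H$ with $\omega\mapsto y$. Fix $\kappa\in\Lambda^\times$ and let $X^0,X^1,P_1,P_0$ be the functionals which belong to $y_0,y_1,\kappa y_2,-\kappa y_3$. By self-duality
\be\label{form}
\la v,v'\ra=\sum_{I=0,1}\big(X^I(v)P_I(v')-P_I(v)X^I(v')\big)
\ee
is a perfect $\sO$-valued form and $\la\omega,\theta\omega\ra=0$. Put $t=y_1/y_0$ and $q=e^t$. The series of genus $0$ and $1$ are
\[
F_0=\frac\kappa2\,\frac{y_1y_2-y_0y_3}{y_0^2},\qquad F_1=\Big(\frac\chi{24}-2\Big)\log y_0-\frac12\log\theta t+\log B.
\]
Here $\chi\in\Lambda$, and $\log B$ is any $\Lambda$-linear combination of $\log z$ and of logarithms of units of $\sO$ with constant term $1$.

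We use the recursion of \cite{BCOV94} in the form given to it in \cite{Wit93}, \cite{ABK08}. For the comparison of the two forms see \cite[\S7]{GKMW07}. Introduce a variable $x$, and use $X^0=y_0/x$, $X^1=y_1/x$ as coordinates on the cone of vectors $\omega/x$. Put $\partial_I=\partial/\partial X^I$ and $\lambda=1/X^0$. Let
\[
\FF_g=\lambda^{2g-2}F_g\quad(g\ne1),\qquad \FF_1=F_1+\Big(\frac\chi{24}-1\Big)\log\lambda.
\]
Choose a Lagrangian submodule $V\subset H$ complementary to $\sF=\sO\omega+\sO\theta\omega$. Its \emph{propagator} is the symmetric matrix $\Delta$ such that $X^I=\sum_J\Delta^{IJ}\big(P_J-\sum_K(\partial_J\partial_K\FF_0)X^K\big)$ on $V$.

\begin{definition}[Feynman rule]\label{def-feynman}
In two more variables $\eta^0,\eta^1$ put
\[
\sZ=\exp\Big(\sum_{2g-2+n>0}\frac1{n!}(\eta^0\partial_0+\eta^1\partial_1)^n\FF_g\Big),\qquad
\sZ^V=\exp\Big(\frac12\sum_{I,J}\Delta^{IJ}\frac{\partial^2}{\partial\eta^I\partial\eta^J}\Big)\sZ.
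\]
Given ambiguities $f_2,f_3,\ldots\in\sO\otimes\Q$, the series $F_2,F_3,\ldots\in\Q\lb q\rb$ are defined by
\[
\log\sZ^V\big|_{\eta=0}=\sum_{g\ge2}f_g\,x^{2g-2}.
\]
\end{definition}

Thus $F_g$ equals $y_0^{2g-2}f_g$ plus an expression in the series of lower genus. The \emph{Gopakumar--Vafa invariants} $n_{g,d}\in\Q$ are defined by
\be\label{GV}
\sum_{g\ge0}\lambda^{2g-2}F_g=(\text{terms of degree $0$ in $q$})+\sum_{g\ge0}\sum_{d,k\ge1}\frac{n_{g,d}}k\Big(2\sin\frac{k\lambda}2\Big)^{2g-2}q^{kd}.
\ee
They do not see the constant terms $F_g(0)$, which we prescribe in advance.

\begin{definition}
A sequence $c_2,c_3,\ldots\in\Q$ is called admissible if for every $p$ the series
\[
K_p(\lambda)=-\frac{\kappa\alpha_3}{2\lambda^2}+\sum_{g\ge2}(1-p^{2g-3})c_g\lambda^{2g-2}
\]
satisfies the Kummer congruences $K_p(a\lambda)-K_p(\lambda)\in\varrho^{-1}\Z_p\lb\varrho\rb$ for all $a\in\Z_p^\times$. Here $\varrho=(2\sin\frac\lambda2)^2$.
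\end{definition}

Admissible sequences always exist. By the Chinese remainder theorem one can choose the $c_g$ successively so that every $K_p$ itself lies in $\varrho^{-1}\Z_p\lb\varrho\rb$.

\begin{theorem}[integrality in all genera]\label{main}
Suppose that $L$ is self-dual and has a Frobenius structure at every $p$. Let $(c_g)$ be admissible.
\begin{itemize}
\item[(i)] There exist ambiguities $f_g\in\Q[z,1/D]$ for which $F_g(0)=c_g$ for all $g\ge2$ and $n_{g,d}\in\Lambda$ for all $g\ge0$, $d\ge1$.
\item[(ii)] Let $g\ge2$, and let $f_2,\ldots,f_{g-1}\in\Q[z,1/D]$ be any ambiguities for which these conditions hold in genus $<g$. Then the $f_g\in\Q[z,1/D]$ for which they hold in genus $g$ form exactly one coset of $z\sO$.
\end{itemize}
\end{theorem}

So the infinitely many conditions $n_{g,d}\in\Lambda$ can always be met by one rational function without poles outside $D=0$, and no integral choice is ever obstructed in a later genus. In particular, integrality determines the ambiguity modulo integral functions and no further.

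The difficulty lies with the primes that are small compared to $g$. For example, the $n_{0,d}$ enter $F_3$ with the factor $1/6048$. Therefore $7$-integrality in genus $3$ requires that $\sum n_{0,d}k^3q^{kd}$ plus a constant be congruent modulo $7$ to $y_0^4$ times a rational function. As $g$ grows, arbitrarily high powers of every prime occur, and the congruences become nonlinear.

\begin{corollary}\label{examples}
Theorem \ref{main} applies with $\Lambda=\Z[1/30]$ to the operator \eqref{quintic} with $(\kappa,\chi)=(5,-200)$, and to
\[
\theta^4-4z(2\theta+1)^2(5\theta^2+5\theta+2)+256z^2(\theta+1)^2(2\theta+1)(2\theta+3)
\]
with $(\kappa,\chi)=(48,-128)$. In both cases $D$ is the leading coefficient, and one can take for $c_g$ the contributions of constant maps,
\[
c_g=-\frac\chi2\,b_g\,\zeta(3-2g),\qquad\text{where }\ \varrho^{-1}=\sum_{g\ge0}b_g\lambda^{2g-2}.
\]
\end{corollary}

\begin{proof}
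Theorems 1.4 and 1.5 of \cite{BVzeta} give Frobenius structures in the variables $z^{1/5}$ and $z^{1/2}$. Their coefficients are determined by the Frobenius constants and are therefore functions of $z$. In the variable $z$ one has $\alpha_3=-40\zeta_p(3)$ and $\alpha_3=-\frac83\zeta_p(3)$, so $\kappa\alpha_3=\chi\zeta_p(3)$ in both cases.

For $a\in\Z_p^\times$ there is a $\Z_p$-valued measure $\mu_a$ on $\Z_p^\times$ with $\int k^{n-1}d\mu_a=(a^n-1)\zeta_p(1-n)$ for all even $n\ne0$. Hence
\[
K_p(a\lambda)-K_p(\lambda)=-\frac\chi2\int\Big(\big(2\sin\tfrac{k\lambda}2\big)^{-2}-\frac1{12}\Big)\frac{d\mu_a(k)}k .
\]
The integrand lies in $\varrho^{-1}\Z_p\lb\varrho\rb$, so $(c_g)$ is admissible.
\end{proof}

\begin{remark}
For the quintic, part (i) can also be obtained from \cite{CGL18} and \cite{IP18}. Part (ii) appears to be new there as well. We do not bound the order of the poles of $f_g$ at $D=0$ and $z=\infty$, so we do not prove that integrality is compatible with the boundary conditions of \cite{HKQ09}. We also make no claim about the primes $2,3,5$, or about the vanishing of $n_{g,d}$ for large $g$.
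\end{remark}

Here is an outline of the proof. Where the two Hasse--Witt invariants $h_1,h_2$ are invertible, the map $q\mapsto q^p$ continues analytically. This is recalled in Section \ref{sec-ordinary}. In Section \ref{sec-proof} we deduce that the failure of integrality in genus $g$ is measured by a rational function modulo a power of $p$, which we call the defect. The real problem is to show that the defect has no poles at the zeros of $h_1h_2$.

At a zero of $h_1$ we use Hecke operators (Section \ref{sec-h1}). This argument is modelled on the use of Rezk's logarithm in \cite{AHR10} and on Serre's lemma that $U_p$ lowers the filtration \cite{Ser73}. At a zero of $h_2$ the propagator is singular and the problem is nonlinear. The main new idea, in Section \ref{sec-h2}, is to pass to a tube around the period curve whose width is the coupling constant $\lambda$. On this tube Frobenius has no poles. Common zeros of $h_1$ and $h_2$ are removed by a deformation in Section \ref{sec-both}.

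\section{Crystals and their ordinary locus}\label{sec-ordinary}

From now on we replace $\lambda$ by $i\lambda$. This changes the signs of $\kappa$ and $\Delta$ and multiplies $F_g,f_g,c_g,n_{g,d}$ by $(-1)^{g-1}$. The Feynman rule and the formula for $K_p$ keep their form, while $\sin$ becomes $\sinh$. We put
\[
u=e^\lambda-1,\qquad\varrho=(2\sinh\tfrac\lambda2)^2=u^2/(1+u).
\]
We need the following form of the lemma of Dieudonn\'e and Dwork.

\begin{lemma}\label{dwork}
Let $R$ be a $p$-adically complete ring without $p$-torsion. Let $\vp$ be a Frobenius lift on $R\lb u\rb$ which preserves $R$ and the ideal $(u)$. Suppose that $h\in uR[1/p]\lb u\rb$ has its linear coefficient in $R$ and that $(1-\vp/p)h$ is integral modulo $u^m$. Then $e^h$ is integral modulo $u^m$.
\end{lemma}

\begin{proof}
Write $E=e^h=\sum E_nu^n$ and $\vp(u)=pcu+\cdots$. Modulo $u^m$ we have $\vp(E)\in E^p(1+puR\lb u\rb)$. Suppose $2\le n<m$ and $E_1,\ldots,E_{n-1}\in R$. The coefficient of $u^n$ gives $(pc)^n\vp(E_n)-pE_n\in pR$, hence $E_n\in R$.
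\end{proof}

In the rest of the paper $R$ is either the $p$-adic completion of $\sO$ (the \emph{global case}), or one of the rings $W\lb w\rb$ and $W\lb s_1,\ldots,s_4,w\rb$. Here $W=W(k)$ for an algebraically closed field $k$ of characteristic $p$, and $w=z-\zeta$ for a Teichm\"uller unit $\zeta$. Let $\sigma$ be the Frobenius lift with $\sigma(z)=z^p$ and $\sigma(s_i)=s_i^p$. We write $\sE$ for the $p$-adic completion of $W\lb w\rb[1/w]$.

\begin{definition}
An oper over $R$ is a module $H=R[\theta]/R[\theta]L$, where $L=\theta^4+\sum a_i\theta^i$, with a perfect horizontal alternating form such that its generator $\omega$ satisfies $\la\omega,\theta\omega\ra=0$. By $H'$ we denote the oper with generator $\omega'$ given by
\[
L'=\theta^4+\sum p^{4-i}\sigma(a_i)\theta^i,\qquad\la\theta^i\omega',\theta^j\omega'\ra=p^{i+j-3}\sigma\la\theta^i\omega,\theta^j\omega\ra.
\]
A crystal is an oper together with an identification of modules $H=H'$ which respects $\theta$ and the forms.
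\end{definition}

A Frobenius structure gives a crystal in the global case. Indeed, the $p^{-i}y_i(z^p)$ are the standard solutions of $L'$, so $\omega\mapsto\sA\omega'$ is a horizontal map $H\to H'$. On standard solutions it is given by $y_3\mapsto y_3+\alpha_3y_0$, which preserves \eqref{form}. Since the forms are perfect, the map is bijective.

For any crystal define a $\sigma$-semilinear map $\Phi:H\to H[1/p]$ by $\Phi(\theta^i\omega)=p^{-i}\theta^i\omega'$. Then $\theta\Phi=p\Phi\theta$ and $\la\Phi v,\Phi v'\ra=p^{-3}\sigma\la v,v'\ra$. We call a basis $e_0=\omega$, $e_1=\theta\omega$, $e_2$, $e_3$ \emph{adapted} if $\la e_0,e_3\ra=\la e_1,e_2\ra=1$ and the other products $\la e_i,e_j\ra$ with $i<j$ vanish. In that case the $p^i\Phi(e_i)$ also form a basis. As before $\sF=Re_0+Re_1$.

Write $\omega=\sum A_i\theta^i\omega'$ and $\theta\omega=\sum A_i^*\theta^i\omega'$. The \emph{Hasse--Witt invariants} are
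\[
h_1=A_0,\qquad h_2=A_0A_1^*-A_1A_0^*.
\]
We only consider crystals for which $h_1h_2$ is nonzero modulo $p$ and the $s_i$. In the global case $h_1(0)=h_2(0)=1$. Let $R^\circ$ be the $p$-adic completion of $R[1/h_1h_2]$.

The following constructions go back to Dwork, see \cite{Del81}, \cite{Sti03}. If $h_2$ is invertible, then applying $\Phi$ and saturating is a $p$-adic contraction on the set of complements of $\sF$. Its fixed point $\sU_2$ is a horizontal Lagrangian, spanned modulo $p$ by $\theta^2\omega'$ and $\theta^3\omega'$. If $h_1$ is invertible, one finds in the same way a horizontal line $\sU_1$ complementary to $\omega^\perp$, on which $p^3\Phi$ is a unit root Frobenius. Over $R^\circ$ we have $\sU_1\subset\sU_2$.

We write $e^{\delta\theta}$ for $\sum\delta^n\theta^n/n!$, with the scalars $\delta^n$ on the left. Every $\delta\in R^\circ$ gives a Frobenius lift $\vp=e^{\delta\theta}\circ\sigma$, with $\vp(z)=z^pe^{p\delta}$, and a $\vp$-semilinear horizontal map $\Phi_\vp=e^{\delta\theta}\circ\Phi$. Modulo $p$ and $\sU_2$ we have $\Phi_\vp\omega\equiv\omega'+\delta\theta\omega'$. By Hensel's lemma there is a unique $\delta$ for which
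\[
\Phi_\vp\omega\equiv\alpha\omega\pmod{\sU_2}
\]
with some $\alpha\in R^\circ$, and then $\alpha\equiv1/h_1\pmod p$. From now on $\vp$ is this \emph{excellent} lift.

Solving $\vp(\varpi)=\alpha\varpi$ for a unit $\varpi$ modulo each $p^n$ gives a tower of \'etale $(\Z/p^n)^\times$-torsors over $R^\circ$, see \cite[\S4.1]{Kat73}. Let $\tilde R$ be the completed union. We put
\be\label{Psi}
\lambda=x/\varpi,\qquad\vp(x)=p\alpha x,\qquad\Psi=-\frac{\la\omega,\Phi_\vp\omega\ra}{2\alpha x^2}\in x^{-2}R^\circ.
\ee
Then $\vp(\lambda)=p\lambda$, so $\vp$ is a Frobenius lift on $\tilde R\lb u\rb$.

\begin{lemma}[canonical coordinates]\label{canonical}
\leavevmode
\begin{itemize}
\item[(a)] In the global case $R^\circ\subset\Z_p\lb q\rb$. Here $\sU_2=\ker X^0\cap\ker X^1$, $\vp(q)=q^p$, we can take $\varpi=y_0$, and $\Psi=(1-\vp/p)(F_0/\lambda^2)-\kappa\alpha_3/2\lambda^2$.
\item[(b)] Suppose $R^\circ=\sE$ and let $k'$ be an algebraic closure of $k(\!(w)\!)$. There is an embedding $\sE\subset\sC=W(k')\lb q-1\rb$, injective modulo $p$, such that $\vp$ and $\theta$ extend to $\sC$, $\vp(q)=q^p$, and $\gamma=\theta t$ is a unit, where $t=\log q$. There are horizontal functionals $X^0,X^1,P_1,P_0$ satisfying \eqref{form} in which $\Phi_\vp={\rm diag}(1,p^{-1},p^{-2},p^{-3})\circ\vp$ and
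\be\label{omega}
\omega=\varpi\,(1,\ t,\ F_0',\ 2F_0-tF_0'),\qquad\varpi\in\sC^\times,
\ee
for a power series $F_0(t)$. One has $\Psi=(1-\vp/p)(F_0/\lambda^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(b) There is a unique lift $\iota:\sE\to W(k')$ of $k(\!(w)\!)\subset k'$ which commutes with $\vp$. Taylor expansion at $\iota$ embeds $\sE$ in $W(k')\lb\varepsilon\rb$, where $\varepsilon=z-\iota(z)$, and $\vp$ extends to this ring with $\vp(\varepsilon)\in(\varepsilon)$. The fibre of $H$ at $\varepsilon=0$ is ordinary, so it has symplectic coordinates in which $\Phi_\vp$ is as stated. Extend them horizontally. Then $X^0,X^1$ vanish on $\sU_2$.

Hence $\varpi=X^0(\omega)$ satisfies $\vp(\varpi)=\alpha\varpi$, and iteration shows that it is a unit of $W(k')\lb\varepsilon\rb$. Similarly $t=X^1(\omega)/\varpi$ satisfies $\vp(t)=pt$, so $t$ vanishes at $\varepsilon=0$. Its linear coefficient is a unit because $\sF$ is complementary to $\sU_2$. By Lemma \ref{dwork}, $e^t-1$ is an integral coordinate. The shape \eqref{omega} is equivalent to $\la\omega,\theta\omega\ra=0$. With $\psi=F_0-\vp(F_0)/p^3$ we get
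\be\label{Phi-omega}
\Phi_\vp(\omega/\varpi)=\omega/\varpi-(0,\ 0,\ \psi',\ 2\psi-t\psi'),
\ee
and this gives $\Psi=\psi/\lambda^2$.

(a) By \cite[Theorem 1.4]{BV23} and its proof, $y_0$ and $q/z$ are units in $\Z_p\lb z\rb$. So $\ker X^0\cap\ker X^1$ is a $\Phi$-stable complement of $\sF$ over this ring, and it must be $\sU_2$. The lift $q\mapsto q^p$ has the property that defines $\vp$. The computation \eqref{Phi-omega} is unchanged, except that $\kappa\alpha_3$ is added to the last coordinate.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

The Feynman rule makes sense for any crystal. We fix a Lagrangian complement $V$ of $\sF$ over $R$, a number $\chi\in\Z_p$, and a $\Z_p$-linear combination $\log B$ of $\log z$ and logarithms of units of $R$. A vector $\xi=\xi_0e_0+\xi_1e_1\in\sF$ is the derivative of $\omega/x$ along
\be\label{derivation}
\partial_\xi=x\Big(\xi_1\theta-\xi_0\,x\frac\partial{\partial x}\Big).
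\ee
So $\sF$ is the tangent bundle of the cone. The identification $\sF=H/\sU_2$ gives it a flat connection over $R^\circ$, which is the one defined by the coordinates $X^I$. The propagator is the element of ${\rm Sym}^2\sF\otimes R^\circ$ which exhibits $V$ as a graph over $\sU_2=\sF^*$.

Of $\FF_0$ the rule uses only the third derivative, which is the cubic form $x\la\theta\omega,\theta^2\omega\ra\xi_1^3$. Of $\FF_1$ it uses only
\be\label{dF1}
d\FF_1=-\tfrac12\,d\log(\varpi^2\gamma)+\big(\tfrac\chi{24}-1\big)\,d\log x+d\log B,
\ee
where $d\log(\varpi^2\gamma)$ is the trace of the connection of $H/\sU_2$ in the basis $e_0,e_1$. Therefore every sequence $f_g\in R^\circ[1/p]$ determines elements $\FF_g\in x^{2g-2}R^\circ[1/p]$ for $g\ge2$. We call this a \emph{solution}, and we call it \emph{regular} if all $f_g$ lie in $R[1/p]$. With $\eta=\eta_0e_0+\eta_1e_1$, both $\sZ$ and $\sZ^V$ lie in $1+xR^\circ[1/p][\eta_0,\eta_1]\lb x\rb$.

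The next lemma is a form of the heat equation of \cite{Wit93}.

\begin{lemma}\label{jets}
Let $R=W\lb w\rb$ and $R^\circ=\sE$. For a regular solution $\sZ^V$ has coefficients in $R[1/p]$. In particular regularity does not depend on $V$.
\end{lemma}

\begin{proof}
We use the coordinates of Lemma \ref{canonical}(b). Let $C_I$ be the matrix $(\partial_I\partial_J\partial_K\FF_0)_{J,K}$ and $\nabla$ the gradient in $\eta$. The definition of $\sZ$ gives $\partial_I\sZ=(\nabla_I-\frac12\eta^tC_I\eta-\partial_I\FF_1)\sZ$. Conjugation by the Gaussian operator replaces $\eta$ by $\eta+\Delta\nabla$. Hence
\[
\nabla_I\sZ^V=\Big[\partial_I+(\Delta C_I\eta)^t\nabla+\tfrac12\eta^tC_I\eta-\tfrac12\nabla^t(\partial_I\Delta-\Delta C_I\Delta)\nabla+\partial_I\FF_1+\tfrac12{\rm tr}(\Delta C_I)\Big]\sZ^V.
\]
In the decomposition $H=\sF\oplus V$ the connection of $H$ has the blocks $-\Delta C_I$ from $\sF$ to $\sF$, $C_I$ from $\sF$ to $V$, and $\partial_I\Delta-\Delta C_I\Delta$ from $V$ to $\sF$. So the first two terms in the bracket are the covariant derivative on $\sF=H/V$, and the next two are given by the off-diagonal blocks. All of these are defined over $R$. In the basis $e_0,e_1$ the connection on $H/V$ has trace $\partial_I\log(\varpi^2\gamma)-{\rm tr}(\Delta C_I)$. By \eqref{dF1} the sum of the last two terms is defined over $R$ as well.

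In view of \eqref{derivation} we find $\partial\sZ^V/\partial\eta_i=x\mathcal D_i\sZ^V$, where $\mathcal D_i$ is defined over $R$ and preserves the degree in $x$. Since $\sZ^V|_{\eta=0}$ has coefficients in $R[1/p]$, the first claim follows by induction on this degree. The propagators of two complements differ by an element of ${\rm Sym}^2\sF$, which gives the second claim.
\end{proof}

Fix a series $K\in\lambda^2\Q_p\lb\lambda^2\rb$ such that $K(a\lambda)-K(\lambda)\in\Z_p\lb\varrho\rb$ for all $a\in\Z_p^\times$.

\begin{definition}
To a solution we attach the series
\[
G=\Psi+(1-\vp/p)\sum_{g\ge2}\FF_g\ \in\ x^{-2}R^\circ[1/p]\lb x^2\rb.
\]
The solution is called integral up to genus $g$ if $G-K(\lambda)\in\varrho^{-1}\tilde R\lb\varrho\rb+O(x^{2g})$.
\end{definition}

Every solution is integral up to genus $1$. Suppose that a solution is integral up to genus $g-1$, and put $n=2g-2$. Modulo $\varrho^{-1}\tilde R\lb\varrho\rb+O(x^{2g})$ we then have $G-K\equiv cx^n$ for a unique $c\in\tilde R[1/p]/\tilde R$. The group $\Z_p^\times$ of the tower rescales $\lambda$. It fixes $G$, preserves $\varrho^{-1}\tilde R\lb\varrho\rb$, and fixes $K$ modulo this module. So $c$ is invariant, which means $c\in R^\circ[1/p]/R^\circ$.

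Since $n\ge2$, the operator $1-\vp/p$ is bijective on $x^nR^\circ$. Thus $cx^n=(1-\vp/p)(d\,x^n)$ for a unique class
\[
d\in R^\circ[1/p]/R^\circ,
\]
which we call the \emph{defect} in genus $g$. Replacing $f_g$ by $f_g-f$ makes the solution integral up to genus $g$ if and only if $f$ represents $d$. By uniqueness, all constructions so far commute with homomorphisms of base rings that respect $\sigma$ and $\theta$.

\begin{proposition}\label{local}
Let $R=W\lb w\rb$. If a regular solution is integral up to genus $g-1$, then its defect in genus $g$ is represented by an element of $R[1/p]$.
\end{proposition}

This is proved in Sections \ref{sec-h1}--\ref{sec-both}. We shall use the following remark twice. The group $R^\circ[1/p]/(R^\circ+R[1/p])$ is killed elementwise by powers of $p$, and its $p$-torsion is $(R^\circ/p)/(R/p)$. So a defect which is not represented in $R[1/p]$ has a multiple which is given by a function modulo $p$ with a pole along $h_1h_2=0$.

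\begin{proof}[Proof of Theorem \ref{main}]
Consider the global case for a prime $p$ and put $K=K_p+\frac12\kappa\alpha_3(\varrho^{-1}+\frac1{12})$. This series has the required properties. Since $R^\circ/p$ embeds in $\mathbb F_p\lb q\rb$, the vanishing of a defect can be tested on $q$-expansions. By induction on the genus the same holds for integrality. Lemma \ref{canonical}(a) and \eqref{GV} give
\begin{multline*}
G-K_p+(1-\vp/p)F_1=\sum_{g\ge2}(1-p^{2g-3})(F_g(0)-c_g)\lambda^{2g-2}\\
+\sum_{g,d}n_{g,d}\sum_{p\nmid k}\frac1k\Big(2\sinh\frac{k\lambda}2\Big)^{2g-2}q^{kd}.
\end{multline*}
The series $(1-\vp/p)F_1$ is integral, because $F_1$ is a $\Z_p$-linear combination of $t$ and logarithms of units. For $p\nmid k$ the series $(2\sinh\frac{k\lambda}2)^2/\varrho$ is a unit of $\Z_p\lb\varrho\rb$. Induction on $d$ now shows that the solution is integral up to genus $g$ if and only if all $n_{h,d}$ and $F_h(0)-c_h$ with $h\le g$ lie in $\Z_p$. In particular $n_{0,d},n_{1,d}\in\Lambda$.

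Let $f_2,\ldots,f_{g-1}$ be as in (ii), put $f_h=0$ for $h\ge g$, and let $d_p$ be the defect in genus $g$. Every zero of $h_1h_2$ modulo $p$ is different from $z=0$. We expand at such a zero in $W(\overline{\mathbb F}_p)\lb w\rb$ and apply Proposition \ref{local}. By the remark above, $d_p$ lies in $R[1/p]/R=\sO\otimes\Q_p/\Z_p$.

Up to genus $g$ only finitely many rational denominators occur in the $f_h$, the $c_h$, the Feynman rule and the expansion of $\lambda^2$ in $\varrho$. So $d_p=0$ for almost all $p$, and there is $f_g\in\sO\otimes\Q$ which represents $-d_p$ for every $p$. For this choice $n_{g,d}\in\Lambda$ and $F_g(0)-c_g\in\Lambda$. Adding an element of $\Lambda$ to $f_g$ we achieve $F_g(0)=c_g$.

Finally, adding $f$ to $f_g$ changes the $n_{g,d}$ by the numbers $m_d$ defined by
\[
y_0^{2g-2}f=f(0)+\sum_{d,k\ge1}m_dk^{2g-3}q^{kd}.
\]
We have $f(0)=0$ and $m_d\in\Lambda$ for all $d$ if and only if $f\in z\Lambda\lb z\rb$, that is $f\in z\sO$. This proves (ii), and (i) follows by induction.
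\end{proof}

\section{Zeros of the first Hasse--Witt invariant}\label{sec-h1}

\begin{proposition}\label{case1}
Proposition \ref{local} holds if $h_2$ is a unit.
\end{proposition}

\begin{proof}
We may assume that $h_1$ is not a unit, so $R^\circ=\sE$. Now $\sU_2$ is defined over $R$. By Lemma \ref{jets} we can take $V=\sU_2$, and then $\FF_g=f_gx^{2g-2}$. If $g=2$, the defect is the class of $f_2$. Indeed $\lambda^{-2}=\varrho^{-1}+\frac1{12}-\frac\varrho{240}+\cdots$, and the coefficient of $\lambda^2$ in $K$ is integral because $a^2-1$ is a unit for some $a$. So let $n=2g-2\ge4$.

The module $H/\sU_2$, with the line $R\omega$ and the Frobenius $p\Phi$, is a filtered Dieudonn\'e module of rank $2$. It is supersingular at the closed point and its Kodaira--Spencer map is bijective. By \cite[\S7]{Fal99} and the Serre--Tate theorem it is $H^1_{\rm dR}(E/R)$, where $E$ is the universal deformation of a supersingular elliptic curve over $k$.

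We use the theory of $E$ from \cite[Chapters 3, 4]{Kat73}. The vector $\omega$ is an invariant differential. We identify $x$ with its integral, the logarithm of the formal group, so that $R[1/p]\lb x\rb=R[1/p]\lb X\rb$ for a coordinate $X$ on the formal group over $R$. Division by the canonical subgroup preserves invariant differentials, so it induces the excellent lift $\vp$. The ring $\tilde R$ classifies isomorphisms of the formal group with the multiplicative group, and $\tilde R\lb X\rb=\tilde R\lb u\rb$.

Subgroups of $E$ of order $p$ are classified by a free $R$-algebra $R_1$ of rank $p+1$. Passing to the quotient gives a $\sigma$-semilinear map $\pi:R[x]\to R_1[x]$. Put $\mathsf T=\frac1p\Tr\circ\pi$. This operator preserves $x^mR[1/p]$ for every $m\in\Z$. We have $R_1\otimes\sE=\sE\times\sE_1$, where the first factor is the canonical subgroup and $\sE_1$ has degree $p$ with inseparable residue extension. Accordingly
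\[
\mathsf T=\vp/p+U,\qquad U=\tfrac1p\Tr_{\sE_1/\sE}\circ\pi.
\]
The trace from $\sE_1$ is divisible by $p$. Over $\sE_1$ the isogeny is \'etale, so it is an isomorphism of formal groups. Therefore $U$ extends to $\tilde R[1/p](\!(u)\!)$, where it commutes with multiplication by $u$, preserves $\tilde R$ and fixes $\Q_p(\!(u)\!)$. In particular $UK=K$.

Dividing by a noncanonical subgroup and then by the canonical one is multiplication by $p$. So over $\sE_1$ we have $\pi\vp=p^m\tau$ on $x^m\sE$, where $\tau$ is a graded automorphism of $R[x]$. Hence
\be\label{rezk}
(1-U)(1-\vp/p)=1-\mathsf T+p^{m-1}\tau\qquad\text{in degree }m.
\ee
This operator preserves $x^mR[1/p]$.

We claim that $(1-U)\Psi\in x^{-2}R[1/p]$. On the open unit disc $H$ has a basis of horizontal sections by Dwork's trick. The slope decomposition of $\Phi$ on these sections gives a horizontal, $\Phi$-stable Lagrangian complement of $\sU_2$. Write accordingly $\omega=\omega_1+\omega_2$ with $\omega_2\in\sU_2$, and put $\FF_0=\la\omega_1,\omega_2\ra/2x^2$. The canonical subgroup is overconvergent, so $\vp$, $U$ and $\Psi$ are defined on an annulus $1-\epsilon<|w|<1$. There $\Phi_\vp\omega_1=\alpha\omega_1$, and hence
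\[
\la\omega,\Phi_\vp\omega\ra=\alpha^{-1}p^{-3}\vp\la\omega_1,\omega_2\ra-\alpha\la\omega_1,\omega_2\ra.
\]
This says that $\Psi=(1-\vp/p)\FF_0$. By \eqref{rezk}, $x^2(1-U)\Psi$ extends analytically to the whole disc. It is bounded on the annulus, so it lies in $R[1/p]$, as claimed.

It follows that $(1-U)(G-K)=(1-U)G$ lies in $X^{-2}R[1/p]\lb X\rb$. Modulo $X^{-2}\tilde R\lb X\rb+O(X^{n+1})$ it is congruent to $(1-U)(1-\vp/p)(d\,x^n)$. The coefficient of $X^n$ gives
\[
(1-U)(1-\vp/p)(d\,x^n)\in(R[1/p]+\sE)\,x^n.
\]
It remains to show that the operator \eqref{rezk} is injective on $x^n\sE[1/p]/x^n(R[1/p]+\sE)$. It suffices to check this on the $p$-torsion $x^nk(\!(w)\!)/x^nk\lb w\rb$, where the operator equals $1-U$.

The map $\pi:\sE\to\sE_1$ is an isomorphism which takes $\vp(\sE)$ onto $\sE$, and $\pi(\alpha x)=\tau(x)$. Thus
\[
U(fx^n)=\tau\Big(\tfrac1p\vp^{-1}\Tr_{\sE/\vp(\sE)}(\alpha^{-n}f)\,x^n\Big).
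\]
Let $\nu$ be the image of $\omega^2$ under the Kodaira--Spencer map of $E$. It is a unit multiple of $dw$, and $\vp^*\nu=p\alpha^2\nu$. The Cartier operator ${\rm Car}$ satisfies ${\rm Car}(f\vp^*\nu/p)\equiv\frac1p\vp^{-1}\Tr(f)\,\nu$. Since $\alpha^{-1}\equiv h_1$ we obtain
\[
U(fx^n)\equiv\tau\Big(\frac{{\rm Car}(h_1^{n-2}f\nu)}\nu\,x^n\Big)\pmod p.
\]
The Cartier operator does not increase the order of a pole, $h_1$ vanishes at $w=0$, and $n>2$. So $U$ strictly lowers the order of every pole, and $1-U$ is injective.
\end{proof}

\section{Zeros of the second Hasse--Witt invariant}\label{sec-h2}

This section is devoted to the following case.

\begin{proposition}\label{case2}
Proposition \ref{local} holds if $h_1$ is a unit.
\end{proposition}

Again we may assume $R^\circ=\sE$. The line $\sU_1$ is defined over $R$ and has a horizontal generator $e_3$ with $\Phi e_3=p^{-3}e_3$. In Lemma \ref{canonical}(b) we take $X^0=\la\,\cdot\,,e_3\ra$. Multiplying $\omega$ by a unit only rescales $x$ and the $f_g$ and modifies $B$, so we may assume $X^0(\omega)=1$. Then $\alpha=\varpi=1$ and $x=\lambda$. Complete $\omega,e_1,e_3$ to an adapted basis and take $V=Re_2+Re_3$.

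There is a unique $S\in\sE$ with $e=e_2-Se_1\in\sU_2$, and the propagator is $S\,e_1\otimes e_1$. In canonical coordinates $e=\gamma^{-1}(0,0,1,-t)$. With $\psi=\lambda^2\Psi\in\sE$ and $\beta=\vp(\gamma)/\gamma$ we get from \eqref{Phi-omega}
\be\label{Phi-frame}
\Phi_\vp\omega=\omega-(\theta\psi)e-2\psi e_3,\qquad\Phi_\vp e=p^{-2}\beta^{-1}e.
\ee
In particular $\beta\in\sE^\times$.

The excellent lift may have poles on the curve $\omega(z)$, but the linear map $\Phi$ has none on the affine space $X^0=1$ which contains this curve. We shall compare the two on a tube around the curve.

Take variables $a,b$ and define a Gauss valuation on $\sE[1/p][u^{\pm1},a,b]$ by
\[
\val p=16,\qquad\val u=\val a=5,\qquad\val b=3.
\]
Since $p\ge7$, we have $3>16/(p-1)$, so exponentials and logarithms converge in valuation $\ge3$. Let $\sB$ be the completion, and $\sB^+\subset\sB$ the subring of series without negative powers of $u$. An element of $\sB$ is called \emph{integral} if its coefficients lie in $\sE$, and \emph{regular} if they lie in $R[1/p]$. For triples we put
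\[
\|\bE\|=\min(\val E_1,\ \val E_2+5,\ \val E_3+10).
\]

Let $\lambda_0=\sum_{j<p}(-1)^{j-1}u^j/j$, so that $\val(\lambda-\lambda_0)\ge19$. Put
\[
\ell=\sum_{j\ge0}\frac{\gamma}{\vp^j(\gamma)}\,\frac{a^{p^j}}{p^j}\in\sE[1/p]\lb a\rb.
\]
Lemma \ref{dwork}, applied with the lift $a\mapsto a^p$, shows that $e^{\ell/\gamma}-1$ is an integral coordinate of $\sC\lb a\rb$. We define $\vp(a)$ and $\vp(b)$ by
\[
\vp(\ell)=p\beta\Big(\ell+\frac{\theta\psi}{\lambda_0}\Big),\qquad\vp\log(1+b)=p\Big(\log(1+b)+\frac\psi{\lambda_0^2}\Big).
\]
Then
\be\label{doubling}
\val\vp(u)\ge21,\qquad\val\vp(a)\ge11,\qquad\val\vp(b)\ge6,
\ee
so we get a homomorphism $\vp:\sB^+\to\sB$. It sends $e^{\ell/\gamma}$ and $1+b$ to their $p$-th powers times $\exp(p\psi'/\lambda_0)$ and $\exp(p\psi/\lambda_0^2)$ respectively. Therefore
\be\label{delta}
(\vp(f)-f^p)/p\ \text{ is integral for every integral }f\in\sB^+.
\ee

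Next define $r_2,r_3\in u^4\sE[1/p]\lb u\rb$ by
\be\label{r}
r_2-\frac{\vp(r_2)}{p\beta}=\theta\psi\,\Big(\frac1{\lambda_0}-\frac1\lambda\Big),\qquad r_3-\frac{\vp(r_3)}p=\psi\,\Big(\frac1{\lambda_0^2}-\frac1{\lambda^2}\Big).
\ee
Summing geometric series we find $\val r_2\ge9$ and $\val r_3\ge4$. The general point of our tube is
\[
v=\omega+m_2e+2m_3e_3,\qquad m_2=\lambda(\ell+r_2),\quad m_3=\lambda^2(\log(1+b)+r_3).
\]
The definitions give $\vp(m_2)=p^2\beta(m_2+\theta\psi)$ and $\vp(m_3)=p^3(m_3+\psi)$. By \eqref{Phi-frame} this means that
\be\label{fixed}
\Phi_\vp v=v.
\ee

We now describe the same point in the frame which is defined over $R$. There are unique $\varepsilon,n_2,n_3\in\sB^+$ without constant term such that
\be\label{regular-frame}
v=e^{\varepsilon\theta}\omega+n_2\,e^{\varepsilon\theta}e_2+2n_3e_3.
\ee
Indeed, by the inverse function theorem for divided power series, $\varepsilon$, $n_2$ and $n_3-m_3$ are series in $m_2$ whose $j$-th coefficients lie in $\frac1{j!}\sE$. Using $\la\omega,\theta e_2\ra=-1$ one finds
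\[
\varepsilon=-Sm_2+O(m_2^2),\qquad n_2=m_2+O(m_2^2),\qquad n_3=m_3-\tfrac12Sm_2^2+O(m_2^3).
\]
Put $\bx=(ze^\varepsilon,\ n_2/\lambda,\ n_3/\lambda^2)\in(\sB^+)^3$. This triple is congruent to $(z,a,b)$ modulo $(u,a,b)^2$, and
\be\label{start}
\|\bx-(z-zSua,\ a,\ b)\|\ge14,\qquad\bx|_{u=0}=\big(z,\ \ell,\ \log(1+b)-\tfrac12S\ell^2\big).
\ee

A triple $\by\in(\sB^+)^3$ is called a \emph{chart} if $\val(y_1-z)>0$, $\val(y_2-a)>5$ and $\val(y_3-b)>3$. Substituting $\by$ for $(z,a,b)$, by Taylor expansion in $z$, is then an isometric automorphism $f\mapsto f(\by)$ of $\sB$ and of $\sB^+$. If $\by$ is integral, this automorphism and its inverse preserve integrality. The triple $\bx$ is a chart, and so is $\by+\bE$ for every chart $\by$ and every $\bE\in(\sB^+)^3$ with $\|\bE\|\ge14$.

\begin{lemma}\label{tube-frobenius}
There is a regular triple $\bP\in\sB^3$ such that $\vp(\bx)=\bP(\bx)$. Moreover, there is $J\in{\rm GL}_3(R)$ such that the matrix $\sJ={\rm diag}(1,u,u^2)^{-1}J\,{\rm diag}(1,u,u^2)$ satisfies
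\be\label{etale}
\Big\|\frac{\bP(\by+\bE)-\bP(\by)}p-\sJ(\by)\bE\Big\|>\|\bE\|
\ee
for every chart $\by$ and every nonzero $\bE\in(\sB^+)^3$ with $\|\bE\|\ge14$.
\end{lemma}

\begin{proof}
Let $e_2'=p^2\Phi e_2$. Then $\theta\omega',e_2',e_3$ is a basis of $\ker X^0$. For the moment regard $n_2,n_3$ as variables, and consider the equation
\be\label{universal}
e^{D_1\theta}\omega'+D_2\,e^{D_1\theta}e_2'+2D_3e_3=\omega+n_2e_2+2n_3e_3
\ee
in the affine space $X^0=1$. Modulo $p$, the vector $\theta^2\omega'$ is a multiple of $e_2'$ and $\theta e_2'$ is a multiple of $e_3$. So the left side is a restricted power series in $D_1,D_2,D_3$ whose reduction is a triangular polynomial automorphism. Hence \eqref{universal} has a unique solution $D_i$ in the $p$-adic completion of $R[n_2,n_3]$.

Differentiate \eqref{universal} at $n_2=n_3=0$. The right side gives $e_1\,dz/z+e_2\,dn_2+2e_3\,dn_3$. The left side gives a combination of vectors in $\ker X^0$ with the coefficients $dz/z+dD_1$, $dD_2$, $dD_3$. Therefore the Jacobian matrix $J$ of $(z^pe^{pD_1}/p,\ D_2,\ D_3)$ with respect to $(z,n_2,n_3)$ at $n_2=n_3=0$ lies in ${\rm GL}_3(R)$.

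Now apply $\Phi_\vp$ to \eqref{regular-frame}. For $h\in H$ we have $\Phi_\vp(e^{\varepsilon\theta}h)=e^{(\delta+\vp(\varepsilon)/p)\theta}\Phi h$. So \eqref{fixed} says that the elements
\[
\delta+\vp(\varepsilon)/p-\varepsilon,\qquad\vp(n_2)/p^2,\qquad\vp(n_3)/p^3
\]
satisfy \eqref{universal} after parallel transport from $z$ to $ze^\varepsilon$. They have valuation $\ge0$, so they equal $D_i(ze^\varepsilon,n_2,n_3)$. This gives $\vp(\bx)=\bP(\bx)$ with
\[
\bP=\big(z^pe^{pD_1},\ pD_2/\lambda,\ pD_3/\lambda^2\big),\qquad D_i=D_i(z,\lambda a,\lambda^2b).
\]
For \eqref{etale} put $N=\|\bE\|$. The increments $E_1,\lambda E_2,\lambda^2E_3$ of $z,n_2,n_3$ have valuation $\ge N$. Apart from the term $z^p/p$, the three functions which define $J$ have coefficients in $R$. So their nonlinear Taylor terms have valuation at least $\min(2N,pN-16)>N$. Finally $\lambda y_2$, $\lambda^2y_3$ and $\lambda/u-1$ have positive valuation.
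\end{proof}

Let $\mathcal G$ be the set of triples $\bg=(z,a,b)+\bh$, where $\bh\in(\sB^+)^3$ is regular, $\bh\equiv0$ modulo $(u,a,b)^2$ and $\|\bh\|\ge14$. Taylor's formula gives
\be\label{lipschitz}
\|\bh(\by+\bE)-\bh(\by)\|\ge\|\bh\|+\min(\val E_1,\val E_2-5,\val E_3-3)\ge\|\bE\|+1.
\ee
It follows that $\mathcal G$ is a group under composition. The next proposition is the heart of the proof.

\begin{proposition}\label{straighten}
There exists $\bg\in\mathcal G$ such that $\bg(\bx)$ is integral.
\end{proposition}

\begin{proof}
For $\bg\in\mathcal G$ let $\bg^\sigma$ be obtained by applying $\sigma$ to the constants in $W$ and replacing $u$ by $\vp(u)$. It can be evaluated at the triples $\bP(\by)$, whose components are congruent to $z^p,0,0$ in valuation $>0$, $\ge11$, $\ge6$, and there \eqref{lipschitz} holds for it as well. The chart $\bx'=\bg(\bx)$ satisfies $\vp(\bx')=\bP'(\bx')$ with the regular triple $\bP'=\bg^\sigma\circ\bP\circ\bg^{-1}$. By \eqref{lipschitz}, the estimate \eqref{etale} holds for $\bP'$ with the same $\sJ$.

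Write $\bx'=\by+\bE$, where $\bE$ collects the monomials with nonintegral coefficients. Then $\by$ is an integral chart, and $N=\|\bE\|\ge14$ by \eqref{start}. Suppose $\bE\ne0$. A monomial $u^ia^jb^l$ which occurs in $\bE$ has valuation $>16$, and by \eqref{doubling} this valuation is at least doubled by $\vp$. Hence $\|\vp(\bE)/p\|>N$.

With $\by^p$ denoting the componentwise power, the equation $\vp(\bx')=\bP'(\bx')$ reads
\[
\frac{\bP'(\by+\bE)-\bP'(\by)}p=\frac{\vp(\by)-\by^p}p-\frac{\bP'(\by)-\by^p}p+\frac{\vp(\bE)}p.
\]
The first term on the right is integral by \eqref{delta}. The second is a regular triple evaluated at $\by$. The matrix $\sJ^{-1}$ is regular and integral, and it preserves $\|\cdot\|$. By \eqref{etale} we conclude that
\be\label{split}
\bE=(\text{regular})(\by)+(\text{integral})+(\text{a triple with }\|\cdot\|>N).
\ee

Split the coefficients into their parts with nonnegative and with negative powers of $w$. This gives $\bE=\bh(\by)+\bh^-(\by)$, where $\bh\in(\sB^+)^3$ is regular, $\|\bh\|\ge N$ and $\bh\equiv0$ modulo $(u,a,b)^2$. By \eqref{split}, $\bh^-$ is integral up to a triple with $\|\cdot\|>N$. By \eqref{lipschitz} the same is then true for
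\[
\bx'-\bh(\bx')=\by+\bh^-(\by)+\big(\bh(\by)-\bh(\bx')\big).
\]
So composing $\bg$ with $(z,a,b)-\bh$ increases the integer $N$. We repeat this step and pass to the limit.
\end{proof}

\begin{corollary}\label{section}
\leavevmode
\begin{itemize}
\item[(a)] There is a triple in $\sE\lb u\rb^3$, congruent to $(z,0,0)$ modulo $u^2$, with the following property. If $*$ denotes its substitution for $(z,a,b)$, acting on $H$ by parallel transport, then
\[
v^*=\omega+v_1e_1+v_2e_2+2v_3e_3,\qquad v_1,v_2\in u^2R[1/p]\lb u\rb,\quad v_3\in u^3R[1/p]\lb u\rb.
\]
\item[(b)] There is $A\in1+a\sE\lb a\rb$ of the form $A=e^{S\ell^2/2}A_{\rm reg}(\ell)$ with $A_{\rm reg}\in R[1/p]\lb\ell\rb$.
\end{itemize}
\end{corollary}

\begin{proof}
The integral triple $\bg(\bx)$ is congruent to $(z,a,b)$ modulo $(u,a,b)^2$. So there is an integral substitution with $\bg(\bx)^*=(z,0,0)$. Then $\bx^*=\bg^{-1}(z,0,0)$ is regular and congruent to $(z,0,0)$ modulo $u^2$. Now (a) follows from \eqref{regular-frame}.

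For (b) put $u=0$ and equate the third component of $\bg(\bx)$ to zero. This equation has an integral solution $b=A(a)-1$. By \eqref{start} it also expresses $\log A-\frac12S\ell^2$ as a regular series in $\ell$.
\end{proof}

The series $A$ is an analogue of the $p$-adic sigma function of Mazur and Tate \cite{MT91}. It lets us replace the Gaussian operator by an integral combination of the shifts $t\mapsto t+n\lambda$. Sums over such shifts occur in the complex theory in \cite{EM11}.

\begin{proof}[Proof of Proposition \ref{case2}]
Let $\tilde K\in\lambda^2\Q_p\lb\lambda^2\rb$ satisfy $(1-\vp/p)\tilde K=K$. Given a solution, restrict $e^{-\tilde K}\sZ$ to the line of vectors $\eta e_1$, where $\eta$ is now a scalar, and call the result $\sZ_1$. With $n=\gamma\eta$ we have
\[
\sZ_1=Z(t+n\lambda)\exp\Big(-\frac{F_0}{\lambda^2}-\frac{nF_0'}\lambda-\frac{n^2F_0''}2-F_1\Big),\qquad\log Z=\sum_{g\ge0}\lambda^{2g-2}F_g-\tilde K.
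\]
Here $F_1$ is a $\Z_p$-linear combination of logarithms of units of $\sC$. By Corollary \ref{section}(a), $v^*=\omega+(v_1+Sv_2)e_1+v_2e+2v_3e_3$. We introduce the corresponding displacement operator and a number attached to the solution,
\[
\sW=\exp\Big(\frac{(v_1+Sv_2)\partial_\eta-v_2\eta}\lambda-\frac{v_3}{\lambda^2}\Big),\qquad
\Theta=\big(A|_{\ell=\partial_\eta}\,\sW\sZ_1\big)\big|_{\eta=0}\in\sE[1/p]\lb u\rb.
\]
Each coefficient of $\sW\sZ_1$ is a polynomial in $\eta$, and $\sW\sZ_1\equiv1$ modulo $u$. So $\Theta$ is well defined, and adding $f$ to $f_g$ changes it by $fu^{2g-2}+O(u^{2g-1})$. We shall prove two statements.
\begin{itemize}
\item[(1)] If the solution is regular, then $\Theta$ has coefficients in $R[1/p]$.
\item[(2)] If the solution is integral up to genus $g$, then $\Theta$ is integral modulo $u^{2g}$.
\end{itemize}
Apply (1) to the given solution, and (2) to the solution in which a representative of the defect $d$ is subtracted from $f_g$. The coefficient of $u^{2g-2}$ then shows that $d\in R[1/p]+\sE$, as desired.

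For (1) note that conjugation by $e^{S\partial_\eta^2/2}$ replaces $\eta$ by $\eta+S\partial_\eta$. With Corollary \ref{section}(b) this gives
\[
\Theta=A_{\rm reg}(\partial_\eta)\,\exp\Big(\frac{v_1\partial_\eta-v_2\eta}\lambda-\frac{v_3}{\lambda^2}\Big)\,e^{S\partial_\eta^2/2}\sZ_1\,\Big|_{\eta=0}.
\]
The series $e^{S\partial_\eta^2/2}\sZ_1$ is a restriction of $e^{-\tilde K}\sZ^V$. It is regular by Lemma \ref{jets}, and so are the other factors.

For (2) fix $n\in\Z$ and put $\Lambda_n=\log\sZ_1-r_3-nr_2/\gamma\in u\,\sC[1/p]\lb u\rb$. Its linear coefficient $n^3F_0'''/6+nF_1'$ lies in $\sC$. The series $G_1=(1-\vp/p)\log Z$ equals $G-K+(1-\vp/p)F_1$, so it is integral modulo $u^{2g}$. From \eqref{r} we obtain
\[
(1-\vp/p)\Lambda_n=G_1\big|_{q\mapsto(1+u)^nq}-(1-\vp/p)F_1-\frac\psi{\lambda_0^2}-\frac{n\psi'}{\lambda_0}-\frac{n^2\psi''}2.
\]
By Lemma \ref{dwork}, $e^{\Lambda_n}$ is integral modulo $u^{2g}$.

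In canonical coordinates $v=(1,\ t,\ Q,\ 2F-tQ)$ with $Q=F_0'+m_2/\gamma$ and $F=F_0+m_3$. Put $\xi=\gamma(v_1+Sv_2)$ and $\xi'=v_2/\gamma$. Comparing with the expression for $v^*$ above we find
\[
t^*=t+\xi,\qquad Q^*=F_0'+\xi F_0''+\xi',\qquad F^*=F_0+\xi F_0'+\tfrac12\xi^2F_0''+\tfrac12\xi\xi'+v_3.
\]
The operator $\sW$ shifts $n$ by $\xi/\lambda$ and then multiplies by $\exp\big(-(n\lambda\xi'+\frac12\xi\xi'+v_3)/\lambda^2\big)$. Therefore
\begin{align*}
\sW\sZ_1&=Z(t^*+n\lambda)\exp\Big(-\frac{F^*}{\lambda^2}-\frac{nQ^*}\lambda-\frac{n^2F_0''(t)}2-F_1(t)\Big)\\
&=\Big(\frac{e^{\Lambda_n}e^{-n\ell/\gamma}}{1+b}\Big)^{\!*}\cdot e^{F_1(t^*)-F_1(t)}\cdot e^{n^2(F_0''(t^*)-F_0''(t))/2}.
\end{align*}
The substitution $*$ is integral, so the first factor is integral modulo $u^{2g}$ and the second is integral. For the third, note that $(1-\vp/p)F_0''=\psi''$. By Lemma \ref{dwork} the series $\exp(F_0''(t+\xi)-F_0''(t))$ is integral in the variable $e^\xi-1$, and $e^\xi=q^*/q\in1+u\,\sC\lb u\rb$.

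So the coefficients of $\sW\sZ_1$ below $u^{2g}$ are polynomials in $n$ which map $\Z$ to $\sC$. Finally, $A$ is a power series over $\sC$ in $e^{\ell/\gamma}-1$. For $\ell=\partial_\eta$ this is the difference operator $e^{\partial_n}-1$, which preserves such polynomials. This proves (2).
\end{proof}

\section{Separating the Hasse--Witt invariants}\label{sec-both}

It remains to deal with a common zero of $h_1$ and $h_2$. Let $R=W\lb w\rb$ and $R_s=W\lb s_1,\ldots,s_4,w\rb$.

\begin{lemma}\label{deform}
Every crystal over $R$ is the specialization at $s=0$ of a crystal over $R_s$ for which $h_1$ and $h_2$ have no common factor in $k\lb s,w\rb$.
\end{lemma}

\begin{proof}
Let $H$ be the crystal and $(e_i)$ an adapted basis. Let $H_1$ be any oper over $R_s$ which lifts $H$. Then $H_1'$ lifts $H'=H$. Take the vectors of $H_1'$ which have the same coordinates as the $e_i$ in the basis $\theta^j\omega'$, and apply the Gram--Schmidt process. We get a symplectic basis $(\tilde e_i)$ which lifts $(e_i)$. Consider
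\[
\omega_1=\tilde e_0+s_1\tilde e_1+b\,\tilde e_2+(c-s_1b)\,\tilde e_3,\qquad c=s_2+s_3w+s_4w^2,
\]
with an unknown $b\in R_s$. The derivative of $b$ cancels in $\la\omega_1,\theta\omega_1\ra$. What remains is $\theta c$ plus a polynomial in $s_1,b,c$, which vanishes at $s=b=0$ and has derivative $-2$ with respect to $b$ there. So there is a unique $b\in(s)$ with $\la\omega_1,\theta\omega_1\ra=0$. The module $H_1'$ with the generator $\omega_1$ is a new oper $H_2$ which lifts $H$.

If two choices of $H_1$ have the same operator and form modulo $(s)^m$, then the resulting opers $H_2$ agree modulo $(s)^{pm}$. So $H_1\mapsto H_2$ has a fixed point, and this is a crystal over $R_s$ which lifts $H$.

Modulo $p$ the form on $H_1'$ is a multiple of a constant form in the basis $\theta^j\omega'$. The vectors $\omega_1,\theta\omega_1$ at $w=0$ therefore define a $k\lb s\rb$-point of the flag variety of ${\rm Sp}_4$. We claim that this identifies ${\rm Spf}\,k\lb s\rb$ with a completion of the flag variety. Modulo $(s)^2$ the module $H_1'$ is constant. Coordinates on the tangent space are the components $s_1,b,c$ of $\omega_1$ and the $\tilde e_2$-component of $\theta\omega_1$. The latter is $\theta b$ plus a linear combination of $s_1,b,c$, while $2b$ is $\theta c$ plus a linear combination of $s_1,c$. At $w=0$ we have
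\[
c=s_2,\qquad\theta c=\zeta s_3,\qquad\theta^2c=\zeta s_3+2\zeta^2s_4.
\]
So the tangent map is triangular and invertible, which proves the claim.

On the flag variety $h_1=0$ and $h_2=0$ are the two Schubert divisors, and these meet in codimension $2$. Hence $h_1$ and $h_2$ have no common factor even after we put $w=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
We first prove the same statement for the crystal over $R_s$ from Lemma \ref{deform}. Suppose that it fails. Then a multiple of the defect is given by an element of $k\lb s,w\rb[1/h_1h_2]$ with a pole along an irreducible factor $h$ of $h_1h_2$.

Let $k'$ be an algebraic closure of the fraction field of $k\lb s,w\rb/(h)$. The map to $k'$ has a unique lift $R_s\to W(k')$ which commutes with $\sigma$. It sends $z$ to a Teichm\"uller unit $\zeta'$. Taylor expansion in $z$ gives a homomorphism
\[
R_s\to W(k')\lb w'\rb,\qquad w'=z-\zeta',
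\]
which respects $\sigma$ and $\theta$. Modulo $p$ its kernel is a prime ideal contained in $(h)$. It does not contain $h$, because $h|_{s=0}\ne0$ and so some divided derivative of $h$ is a unit. Hence the kernel is zero. Only the multiples of $h$ acquire a zero at $w'=0$.

So our element still has a pole at $w'=0$, while one of $h_1,h_2$ has become a unit. This contradicts Proposition \ref{case1} or Proposition \ref{case2}.

Now take a regular solution over $R$ which is integral up to genus $g-1$. We keep $\chi$, $B$, $K$ and lift $V$ to $R_s$. By what we just proved, we can successively choose $\tilde f_2,\ldots,\tilde f_g\in R_s[1/p]$ which give a solution over $R_s$ that is integral up to genus $g$. At each step $j<g$, both $f_j$ and $\tilde f_j|_{s=0}$ give integrality up to genus $j$. Their difference thus lies in $R[1/p]\cap R^\circ=R$, and we add it to $\tilde f_j$ before going on. In this way $\tilde f_j|_{s=0}=f_j$ for all $j<g$. The defect of the given solution in genus $g$ is then represented by $f_g-\tilde f_g|_{s=0}\in R[1/p]$.
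\end{proof}

\begin{thebibliography}{AFKPS26}

\bibitem[ABK08]{ABK08} M. Aganagic, V. Bouchard, A. Klemm, \emph{Topological strings and (almost) modular forms}, Comm. Math. Phys. 277 (2008), 771--819.

\bibitem[AESZ10]{AESZ10} G. Almkvist, C. van Enckevort, D. van Straten, W. Zudilin, \emph{Tables of Calabi--Yau equations}, arXiv:math/0507430.

\bibitem[AFKPS26]{AFKPS26} S. Alexandrov, S. Feyzbakhsh, A. Klemm, B. Pioline, T. Schimannek, \emph{Pushing the boundaries: new MSW invariants for compact Calabi--Yau threefolds}, arXiv:2612.02600.

\bibitem[AHR10]{AHR10} M. Ando, M. Hopkins, C. Rezk, \emph{Multiplicative orientations of $KO$-theory and of the spectrum of topological modular forms}, preprint, 2010.

\bibitem[BCOV94]{BCOV94} M. Bershadsky, S. Cecotti, H. Ooguri, C. Vafa, \emph{Kodaira--Spencer theory of gravity and exact results for quantum string amplitudes}, Comm. Math. Phys. 165 (1994), 311--427.

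\bibitem[BV23]{BV23} F. Beukers, M. Vlasenko, \emph{On $p$-integrality of instanton numbers}, Pure Appl. Math. Q. 19 (2023), 7--44.

\bibitem[BVz]{BVzeta} F. Beukers, M. Vlasenko, \emph{Frobenius structure and $p$-adic zeta values}, arXiv:2302.09603.

\bibitem[CGL18]{CGL18} H.-L. Chang, S. Guo, J. Li, \emph{BCOV's Feynman rule of quintic $3$-folds}, arXiv:1810.00394.

\bibitem[COGP91]{COGP91} P. Candelas, X. de la Ossa, P. Green, L. Parkes, \emph{A pair of Calabi--Yau manifolds as an exactly soluble superconformal theory}, Nuclear Phys. B 359 (1991), 21--74.

\bibitem[COS21]{COS21} P. Candelas, X. de la Ossa, D. van Straten, \emph{Local zeta functions from Calabi--Yau differential equations}, arXiv:2104.07816.

\bibitem[Del81]{Del81} P. Deligne, \emph{Cristaux ordinaires et coordonn\'ees canoniques}, in: Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981, 80--137.

\bibitem[EM11]{EM11} B. Eynard, M. Mari\~no, \emph{A holomorphic and background independent partition function for matrix models and topological strings}, J. Geom. Phys. 61 (2011), 1181--1202.

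\bibitem[Fal99]{Fal99} G. Faltings, \emph{Integral crystalline cohomology over very ramified valuation rings}, J. Amer. Math. Soc. 12 (1999), 117--144.

\bibitem[GKMW07]{GKMW07} T. Grimm, A. Klemm, M. Mari\~no, M. Weiss, \emph{Direct integration of the topological string}, arXiv:hep-th/0702187.

\bibitem[GV98]{GV98} R. Gopakumar, C. Vafa, \emph{M-theory and topological strings II}, arXiv:hep-th/9812127.

\bibitem[HKQ09]{HKQ09} M. Huang, A. Klemm, S. Quackenbush, \emph{Topological string theory on compact Calabi--Yau: modularity and boundary conditions}, Lecture Notes in Phys. 757, Springer, 2009, 45--102.

\bibitem[IP18]{IP18} E.-N. Ionel, T. H. Parker, \emph{The Gopakumar--Vafa formula for symplectic manifolds}, Ann. of Math. 187 (2018), 1--64.

\bibitem[Kat73]{Kat73} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in: Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973, 69--190.

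\bibitem[KSV06]{KSV06} M. Kontsevich, A. Schwarz, V. Vologodsky, \emph{Integrality of instanton numbers and $p$-adic B-model}, Phys. Lett. B 637 (2006), 97--101.

\bibitem[Ser73]{Ser73} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, in: Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973, 191--268.

\bibitem[Sti03]{Sti03} J. Stienstra, \emph{Ordinary Calabi--Yau-3 crystals}, Fields Inst. Commun. 38 (2003), 255--271.

\bibitem[SV08]{SV08} A. Schwarz, V. Vologodsky, \emph{Frobenius transformation, mirror map and instanton numbers}, Phys. Lett. B 660 (2008), 422--427.

\bibitem[Vla24]{Vla24} M. Vlasenko, \emph{Cohomology and congruences}, arXiv:2412.13313.

\bibitem[Vol07]{Vol07} V. Vologodsky, \emph{Integrality of instanton numbers}, arXiv:0707.4617.

\bibitem[Wit93]{Wit93} E. Witten, \emph{Quantum background independence in string theory}, arXiv:hep-th/9306122.

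\end{thebibliography}
\end{document}
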